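\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main-theorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Geometrization of Thurston maps with rates]{Geometrization of postcritically finite branched coverings, with rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how Thurston's iteration diverges for an obstructed postcritically finite branched covering of the sphere. On the pieces of Pilgrim's canonical decomposition, every orbit approaches an orbit of the decomposed map geometrically fast. In particular, it converges geometrically fast to the rational maps which geometrize the hyperbolic cycles. We also find the exact order at which each canonical curve pinches, and the infimum of the dilatations of quasiregular models of the covering.

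\medskip
Nous d\'ecrivons la divergence de l'it\'eration de Thurston en pr\'esence d'une obstruction. Sur les morceaux de la d\'ecomposition canonique, toute orbite se rapproche exponentiellement vite d'une orbite de l'application d\'ecompos\'ee. Nous d\'eterminons aussi la vitesse de pincement des courbes canoniques et la borne inf\'erieure des dilatations des mod\`eles quasir\'eguliers.

\medskip
\noindent MSC 37F20 (primary), 30F60
\end{abstract}
\maketitle

\subsection*{Foreword}
Pilgrim conjectured in \cite{Pil2} that the hyperbolic cycles of his canonical decomposition are unobstructed. This was proved by Selinger \cite{Sel1} and, by another method, by Bonnot and Yampolsky \cite{BY}. Selinger \cite{Sel2} went on to show that every return map has an empty canonical obstruction, and characterized the canonical obstruction topologically. Selinger and Yampolsky \cite{SY} made the geometrization algorithmic, and Jung \cite{Jung} used Selinger's theory to prove that the iteration converges for matings with removable obstructions. These results say where the iteration goes. The subject of this paper is how fast it gets there. For four marked points this is a question about a holomorphic germ in one variable, studied in \cite[\S9]{KPS} and \cite{Pro}. As far as we know, the general case has not been settled before.

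We borrow several ideas. Bonnot and Yampolsky compare the projection of an orbit to a piece with an orbit of the return map, up to a bounded error supplied by Minsky's theorem \cite{Min}. We make the same comparison with a summable error. The study of equality in the Gr\"otzsch inequality goes back to \cite{DH} and \cite{McM}, and is central in \cite{Sel2}. We carry it out on degenerating spheres. Our computation of the dilatation follows the plan of Bers \cite{Bers} for reducible homeomorphisms.

\section{Introduction and statement of the result}

\paragraph*{\bf Thurston maps and multicurves.}
A \emph{Thurston map} is an orientation-preserving branched covering $f:S^2\to S^2$ of degree at least two, together with a finite set $P$ of at least three \emph{marked points}, which contains $f(P)$ and all critical values. A map $g$ is \emph{equivalent} to $f$ if $\phi_0\circ f=g\circ\phi_1$ for orientation-preserving homeomorphisms $\phi_0,\phi_1$ isotopic rel $P$. We allow any orbifold. The signature is $(2,2,2,2)$ exactly when all critical points are simple and there is a four-point set $Z\subset P$ such that $f^{-1}(Z)$ is the disjoint union of $Z$ and the critical set. We then call $f$ a \emph{$(2,2,2,2)$-map}. Such a map lifts to a self-covering of a torus.

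A simple closed curve in $S^2\setminus P$ is \emph{essential} if it has at least two marked points on each side. Essential curves are considered up to isotopy, and a \emph{multicurve} $\Delta$ is a set of disjoint, pairwise non-isotopic ones. It is \emph{$f$-stable} if every essential component of $f^{-1}(\Delta)$ belongs to $\Delta$, and \emph{completely invariant} if, in addition, every curve of $\Delta$ occurs as such a component. The Thurston matrix of $\Delta$ is
\[
M_{\gamma\delta}=\sum_\alpha\frac1{\deg(f:\alpha\to\delta)},
\]
where $\alpha$ runs over the components of $f^{-1}(\delta)$ isotopic to $\gamma$. We write $\lambda(\Delta)$ for its spectral radius, with $\lambda(\emptyset)=0$. A stable multicurve with $\lambda(\Delta)\ge1$ is a \emph{Thurston obstruction}.

\medskip
\paragraph*{\bf Pilgrim's canonical obstructions.}
Let $\cT(P)$ be the Teichm\"uller space of $(S^2,P)$, with the distance $d=\frac12\inf\log K$. A point $\tau$ determines a marked Riemann sphere $X_\tau$, and $\ell_\tau(\gamma)$ is the length of the geodesic $\gamma$ in $X_\tau\setminus P$. Pulling back complex structures gives a holomorphic, $1$-Lipschitz map $\sigma_f$ of $\cT(P)$. It has a fixed point if and only if $f$ is equivalent to a rational map \cite{DH}. Put $\tau_n=\sigma_f^n(\tau)$, and let $\Gamma$ be the set of essential curves $\gamma$ with $\ell_{\tau_n}(\gamma)\to0$. This \emph{canonical obstruction} does not depend on $\tau$. We use Pilgrim's theorem \cite{Pil1} in the form given for all marked maps in \cite[\S\S2--3]{Sel1} and \cite[\S\S2--3]{Sel2}.

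\begin{thm}[Pilgrim, Selinger]\label{pilgrim}
The set $\Gamma$ is a completely invariant multicurve. If it is not empty, its matrix satisfies $Mv\ge v$ for some vector $v>0$. For each $\tau$, the lengths $\ell_{\tau_n}(\gamma)$, with $n\ge0$ and $\gamma\notin\Gamma$, have a positive lower bound.
\end{thm}

Draw an arrow $\delta\to\gamma$ between curves of $\Gamma$ when $M_{\gamma\delta}>0$. A \emph{block} is a strongly connected component $B$ of this graph which contains a cycle; $M_B$ is the corresponding submatrix. Curves which belong to a block are \emph{periodic}. For $\gamma\in\Gamma$, let $\lambda(\gamma)$ be the largest spectral radius of a block from which $\gamma$ can be reached. Let $k(\gamma)$ be the largest number of blocks of this spectral radius met by a single path ending at $\gamma$. Since $Mv\ge v$, we have $\lambda(\gamma)\ge1$.

\medskip
\paragraph*{\bf Pilgrim's decompositions.}
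We recall what we need from \cite{Pil2}. A \emph{piece} of a multicurve is a component $S$ of its complement. Collapsing each complementary disk of $S$ to a point, called a \emph{node}, gives a sphere $\hat S$, marked by the nodes and by $P\cap S$. Order the set $P$. Let $P_S$ consist of $P\cap S$ and the least marked point in each complementary disk of $S$. Then $\hat S$ is identified with $(S^2,P_S)$, and forgetting the other points gives a $1$-Lipschitz map
\[
\Pi_S:\cT(P)\to\cT(\hat S).
\]

A \emph{perforation} of $S$ is a subsurface obtained from $S$, up to isotopy, by deleting disjoint closed disks with at most one marked point each. If a perforation $S'$ of $S$ is a component of $f^{-1}(S_1)$, where $S_1$ is a piece, then $f$ induces a branched covering $f_S:\hat S\to\hat S_1$. It sends marked points to marked points and nodes to nodes, and its critical values are marked. Up to isotopy, the maps induced by $f^N$ are the compositions of those induced by $f$.

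If the multicurve $\Delta$ is completely invariant, each piece $S$ has exactly one such perforation $S'$. The pullback maps of the coverings $f_S$ then form a $1$-Lipschitz self-map $\sigma_\Delta$ of
\[
\cT_\Delta=\prod_S\cT(\hat S),
\]
which we give the maximum distance. We write $\Pi=(\Pi_S)_S$. If $S$ has period $N_S$ under $S\mapsto S_1$, its \emph{return map} $F_S:\hat S\to\hat S$ is a homeomorphism or a Thurston map. The \emph{canonical decomposition} is the case $\Delta=\Gamma$.

\medskip
\paragraph*{\bf Statement of the geometrization result.}
Attach a number $K_S\ge1$ to each periodic piece of the canonical decomposition:
\begin{itemize}
\item If $F_S$ is a homeomorphism, $K_S=\Lambda^2$, where $\Lambda$ is the largest exponential growth rate of the length of a curve under $F_S$. Thus $\Lambda=1$ unless $F_S$ has a pseudo-Anosov component.
\item If $F_S$ is a $(2,2,2,2)$-map, $K_S=|\mu_1/\mu_2|$, where $|\mu_1|\ge|\mu_2|$ are the eigenvalues of its lift on the first homology of the torus.
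\item In all other cases, $K_S=1$.
\end{itemize}
Let $K(f)$ be the infimum of the dilatations of the quasiregular self-maps of $\hat\CC$ equivalent to $f$. Equivalently, $\frac12\log K(f)=\inf_\tau d(\tau,\sigma_f\tau)$.

\begin{main-theorem}
Let $f$ be a Thurston map with canonical obstruction $\Gamma$, and let $\tau\in\cT(P)$.
\begin{itemize}
\item[(I)] There are $s\in\cT_\Gamma$, $C>0$ and $\theta<1$ such that
\[
d\bigl(\Pi(\tau_n),\sigma_\Gamma^n(s)\bigr)\le C\theta^n\quad\text{for all }n.
\]
If a return map $F_S$ is neither a homeomorphism nor a $(2,2,2,2)$-map, then it has no Thurston obstruction, $\sigma_{F_S}$ has a unique fixed point $x_S$, and
\[
d\bigl(\Pi_S(\tau_n),x_S\bigr)\le C\theta^n\quad\text{for all }n.
\]
\item[(II)] For every $\gamma\in\Gamma$, up to factors bounded above and below for $n\ge1$,
\[
\frac1{\ell_{\tau_n}(\gamma)}\asymp
\begin{cases}
n^{k(\gamma)}&\text{if }\lambda(\gamma)=1,\\
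n^{k(\gamma)-1}\lambda(\gamma)^n&\text{if }\lambda(\gamma)>1.
\end{cases}
\]
\item[(III)] With the inner maximum taken over the periodic pieces,
\[
K(f)=\max\Bigl\{\lambda(\Gamma),\ \max_S K_S^{1/N_S}\Bigr\},\qquad
\lim_{n\to\infty}\frac{d(\tau,\tau_n)}n=\frac12\log K(f).
\]
\end{itemize}
\end{main-theorem}

Part (I) contains the theorem of \cite{BY} and \cite{Sel1}, which our proof does not use. In (II), the upper bounds for $1/\ell$ and the case $\lambda(\gamma)>1$ follow from the inequalities of \cite{DH}. The new point is that a curve cannot pinch slowly: along an orbit, $\ell_{\tau_n}(\gamma)$ is either bounded below or $O(1/n)$. Part (I) rests on this fact.

Part (III) extends Bers's formula from homeomorphisms to branched coverings. The infimum of $d(\tau,\sigma_f\tau)$ is the basis of the proof of Thurston's theorem in \cite{BMW}, and general non-expanding maps of Teichm\"uller space are studied in \cite{Kar,vS}. We have not seen its value computed for obstructed maps in general. For an example, take the formal mating of $z^2-1$ with itself, whose iteration is written out in \cite{Jung}. Here $\Gamma$ is one curve and $M=(1)$. The length of this curve is of order $1/n$, and $K(f)=1$, although $f$ is not equivalent to a rational map.

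\section{Preliminaries}

\subsection*{Some notation}
The letters $C,c,\theta$ denote positive constants, with $\theta<1$. They do not depend on $n$ and may change from line to line. An \emph{annulus in the class $\gamma$} is an annulus in $X_\tau\setminus P$ with core $\gamma$. We write $m_\tau(\gamma)$ for the supremum of the moduli of such annuli, and $m_n$ for $m_{\tau_n}$. A subset of a Teichm\"uller space, or of a product of them, is \emph{thick} if its image in moduli space is precompact. By Mumford's theorem, this means that all the numbers $m_\tau(\gamma)$ are uniformly bounded on it.

\subsection*{Collars and moduli}
The following facts are standard; see \cite{Hub,McM,Min}.
\begin{itemize}
\item[(A1)] We have $m_\tau(\gamma)\le\pi/\ell_\tau(\gamma)$. The collar of the geodesic $\gamma$ has modulus at least $\pi/\ell_\tau(\gamma)-1$, and disjoint geodesics have disjoint collars.
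\item[(A2)] $|\log m_\tau(\gamma)-\log m_{\tau'}(\gamma)|\le2d(\tau,\tau')$.
\item[(A3)] If $\gamma$ and $\delta$ cannot be made disjoint, then $m_\tau(\gamma)m_\tau(\delta)\le1$.
\item[(A4)] There is a universal $C_0$ such that every annulus of modulus $\mu>C_0$ separating $0$ from $\infty$ contains an essential round annulus, centered at $0$, of modulus at least $\mu-C_0$.
\end{itemize}
The next lemma is essentially contained in \cite[\S\S7--8]{DH}.

\begin{lem}\label{linear}
Let $\Delta$ be an $f$-stable multicurve with matrix $M$.
\begin{itemize}
\item[(a)] If $X_\tau$ contains disjoint annuli in the classes of $\Delta$ with vector of moduli $x\ge0$, then $X_{\sigma_f\tau}$ contains such annuli with vector of moduli at least $Mx$.
\item[(b)] If $m_\tau(\delta)\le E$ for all $\delta\notin\Delta$, then $m_{\sigma_f\tau}=Mm_\tau+O(1)$ on $\Delta$, with an error bounded in terms of $f$, $\Delta$ and $E$.
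\end{itemize}
\end{lem}
\begin{proof}
Part (a) is the Gr\"otzsch inequality for the preimages of the annuli. Applied to collars, it gives the lower bound in (b).

Let $g:X_{\sigma_f\tau}\to X_\tau$ be the rational map representing $f$. Cut an annulus in the class $\gamma$ along those of its concentric circles which meet $g^{-1}(P)$. This gives boundedly many annuli $A_j$, whose moduli add up to the original one. Their cores are distinct geodesics $\alpha_j$ of $X_{\sigma_f\tau}\setminus g^{-1}(P)$, of lengths at most $\pi/\Mod A_j$. If $\Mod A_j$ is large, then $\alpha_j$ covers a short, hence simple, geodesic $\delta$, and $\delta\in\Delta$. By (A1), $\Mod A_j\le(m_\tau(\delta)+1)/\deg(g|\alpha_j)$. Summing over $j$ gives the upper bound.
\end{proof}

\begin{lem}\label{forget}
Let $S$ be a piece whose boundary curves satisfy $m_\tau>1$. For every essential curve $\gamma$ of $\hat S$, viewed as a curve in $S$,
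\[
m_\tau(\gamma)\le m_{\Pi_S\tau}(\gamma)\le|P|\max\{1,m_\tau(\gamma)\}.
\]
\end{lem}
\begin{proof}
The first inequality is clear. Take an annulus of modulus $\mu>|P|$ in the class $\gamma$ in $X_\tau\setminus P_S$. Cutting it along the circles which meet $P$, we find an annulus of modulus at least $\mu/|P|>1$ which avoids $P$. By (A3), its core can be made disjoint from $\partial S$. The core is essential rel $P_S$, so it lies in $S$, and is therefore isotopic to $\gamma$ rel $P$.
\end{proof}

\subsection*{Coordinates near a pinched sphere}
Let $\gamma\in\Gamma$ separate the pieces $S$ and $\bar S$. Let $a$ be the least marked point on the $\bar S$-side of $\gamma$, and $\bar a$ the least one on the $S$-side. Both belong to $P_S\cap P_{\bar S}$. Fix a third point of $P_S$, and let $\xi_{S,\gamma}$ be the M\"obius coordinate on $X_\tau$ which sends $a$, $\bar a$ and this point to $0$, $\infty$ and $1$. The sphere $\Pi_S(\tau)$ alone determines this coordinate. Define $\xi_{\bar S,\gamma}$ symmetrically. The product
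\[
w_\gamma(\tau)=\xi_{S,\gamma}\,\xi_{\bar S,\gamma}
\]
is constant on $X_\tau$. It is a cross-ratio of four marked points, hence a nowhere vanishing holomorphic function of $\tau$.

\begin{lem}\label{thin}
Let $\cK\subset\cT_\Gamma$ be thick and let $b>0$. There are $C,r>0$ such that the following holds whenever $\Pi(\tau)\in\cK$ and $m_\tau\ge C$ on $\Gamma$.
\begin{itemize}
\item[(a)] $\bigl|m_\tau(\gamma)+\frac1{2\pi}\log|w_\gamma|\bigr|\le C$ for $\gamma\in\Gamma$.
\item[(b)] Every annulus in the class $\gamma\in\Gamma$ of modulus at least $m_\tau(\gamma)-b$ contains $\{|w_\gamma|/r<|\xi_{S,\gamma}|<r\}$ as an essential subannulus.
\item[(c)] $m_\tau(\delta)\le C$ for $\delta\notin\Gamma$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\xi=\xi_{S,\gamma}$ and $w=w_\gamma$. In this coordinate the points of $P_S$ are a definite spherical distance apart. The marked points in a complementary disk of $S$ are close to each other, since an annulus of large modulus separates them from two points of $P_S$. Hence all marked points on the $S$-side of $\gamma$ satisfy $|\xi|\ge r_0$, for some $r_0=r_0(\cK)>0$. By symmetry, the others satisfy $|\xi|\le|w|/r_0$.

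Apply (A4) to an annulus of large modulus in the class $\gamma$. The resulting round annulus separates the marked points $\xi=w$ and $\xi=1$, so it lies in $\{|w|\le|\xi|\le1\}$. This bounds $m_\tau(\gamma)$ from above. It also shows that $\{|w|/r_0<|\xi|<r_0\}$ is in the class $\gamma$, which bounds $m_\tau(\gamma)$ from below. This proves (a), and (b) follows by comparing moduli. Part (c) follows from (A3) and Lemma~\ref{forget}.
\end{proof}

\subsection*{Decomposition and pullback}
These two operations commute up to an exponentially small error.

\begin{lem}\label{surgery}
Let $\Delta$ be completely invariant. There are $C,c>0$ such that, if $m_\tau(\gamma)\ge m\ge C$ for all $\gamma\in\Delta$, then
\[
d\bigl(\Pi(\sigma_f\tau),\sigma_\Delta(\Pi\tau)\bigr)\le Ce^{-cm}.
\]
\end{lem}
\begin{proof}
Consider $f_S:\hat S\to\hat S_1$. Let $\Omega\subset X_\tau$ be the union of the piece $S_1$, bounded by geodesics, and the collars of its boundary curves. Let $g:X'\to X_\tau$ represent $f$, and let $\hat g:Y'\to(X_\tau,P_{S_1})$ represent $f_S$. We must compare $(X',P_S)$ with $Y'$. Let $\Omega'$ be the component of $g^{-1}(\Omega)$ which is a perforation of $S$. By the construction of $f_S$, there is a conformal isomorphism $\iota:\Omega'\to\hat g^{-1}(\Omega)$ with $\hat g\circ\iota=g$.

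Let $D$ be a complementary disk of $\Omega'$. It contains at most one point of $P_S$. It is bordered by a preimage of a collar, which is an annulus without marked points of modulus at least $(m-1)/\deg f$. Choose a M\"obius coordinate on $X'$ with $0\in D$ and with $\infty\in\Omega'$ outside this annulus. Choose one on $Y'$ with $0$ in the corresponding disk and $\iota(\infty)=\infty$. If the disks contain marked points, place these at $0$. By (A4), after rescaling, the annulus contains $\{1/R<|z|<R\}$ with $R\ge ce^{cm}$.

On this round annulus $\iota$ is univalent and omits $0$ and $\infty$. Koebe's one-quarter theorem gives $|z\iota'(z)/\iota(z)|\le8$ for $2/R\le|z|\le R/2$. The constant Laurent coefficient of $z\iota'/\iota$ is the winding number $1$. Cauchy's estimates for the other coefficients give
\[
\iota(z)=Aze^{\eta(z)},\qquad|\eta|+|\eta'|\le C/R\quad\text{for }1\le|z|\le2,
\]
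with a constant $A\ne0$. On $|z|\le2$ replace $\iota$ by $Az\exp(\chi(|z|)\eta(z))$, where $\chi$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ near $2$.

Doing this for every $D$ gives a local homeomorphism, hence a homeomorphism, $X'\to Y'$. It respects the marked points and has dilatation $1+O(1/R)$. It lies in the correct isotopy class, because a homeomorphism of a disk with at most one marked point is determined up to isotopy by its boundary values.
\end{proof}

\subsection*{Contraction}
Let $F$ be a Thurston map with marked set $Q$. Call $z\in Q$ \emph{$N$-stable} if each point of $F^{-N}(z)$ is marked or critical for $F^N$, and \emph{stable} if this holds for all $N$. An $(N+1)$-stable point is $N$-stable, since the preimages of an unmarked point are unmarked and non-critical. So there is $N_0$ such that every $N_0$-stable point is stable. The following count is known; see \cite{BCT,BMW}.

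\begin{lem}\label{stable}
If $F$ has at least four stable points, then it is a $(2,2,2,2)$-map and the stable points form its set $Z$.
\end{lem}
\begin{proof}
Let $Z$ be the set of stable points. A non-critical preimage of a stable point is stable. The local degree $e$ at a critical point is at most $2(e-1)$. Counting the preimages of $Z$ with multiplicity, we get $|Z|\deg F\le|Z|+2(2\deg F-2)$, that is, $|Z|\le4$. In the case of equality, all critical points are simple and lie over $Z$, and the non-critical preimages of $Z$ form exactly $Z$.
\end{proof}

Now allow $F$ also to be a homeomorphism, and define a map $p$ on $\cT(Q)$. It is the identity if $F$ is a homeomorphism. It is the forgetful map to the hyperbolic plane $\cT(Z)$ if $F$ is a $(2,2,2,2)$-map. Otherwise it is the map to a point. In each case $p\circ\sigma_F=\bar\sigma\circ p$ for an invertible isometry $\bar\sigma$; see \cite[\S9]{DH} for the second case.

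\begin{lem}\label{contract}
Suppose that $\sigma_F$ has a thick orbit $O$, and let $R>0$. There are $C$ and $\theta<1$ such that, whenever $d(x,O)\le R$ and $d(x,z)\le R$,
\begin{equation}\label{eq:contract}
d(\sigma_F^nx,\sigma_F^nz)\le d(px,pz)+C\theta^n\quad\text{for all }n.
\end{equation}
\end{lem}
\begin{proof}
We may assume $\deg F\ge2$. The cotangent space at $x$ is the space $\mathcal Q_x$ of integrable holomorphic quadratic differentials on $X_x\setminus Q$, with the $L^1$ norm. The coderivative of $\sigma_F^n$ is the push-forward $g_*$ by the rational map $g$ representing $F^n$. We have $\|g_*q\|\le\|q\|$, and equality forces $q$ to be a multiple of $g^*g_*q$ \cite[\S3]{DH}.

If $F$ is a $(2,2,2,2)$-map, let $q_x\in\mathcal Q_x$ have norm one and poles only in $Z$, and put
\[
\mathcal Q_x^0=\Bigl\{q\in\mathcal Q_x:\int q\,\bar q_x/|q_x|=0\Bigr\}.
\]
The pullback of $q_x$ is a multiple of $q_{\sigma_Fx}$. Hence push-forward preserves the splitting $\CC q_x\oplus\mathcal Q_x^0$, and is isometric on the first summand. The projections to the summands have norms at most $1$ and $2$. For other $F$, put $\mathcal Q_x^0=\mathcal Q_x$.

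Take $n=N_0$, and suppose that $\|g_*q\|=\|q\|\ne0$. Then all poles of $g_*q$ are stable, and there are at least four of them. By Lemma~\ref{stable}, $F$ is a $(2,2,2,2)$-map and $q$ lies in the first summand. So $g_*$ has norm less than one on $\mathcal Q^0$. This norm is a continuous function on a finite cover of moduli space \cite[Lemma 5.2]{DH}. A bounded neighborhood of $O$ is thick and forward invariant, so the contraction is uniform on it. By duality, tangent vectors $v$ based in such a neighborhood satisfy
\[
\|D\sigma_F^n(v)\|\le\|Dp(v)\|+C\theta^n\|v\|.
\]

It remains to join $x$ to $z$ by a path of bounded length whose image under $p$ has length $d(px,pz)$. If $p$ is constant, take the geodesic. Otherwise, write each sphere with the marked set $Z$ as the quotient of a flat torus, and record the points of $Q\setminus Z$ by their real coordinates with respect to the lattice. This splits $\cT(Q)$ as a smooth product with first factor $\cT(Z)$, compatibly with the pure mapping class group. Take the path whose first component is the geodesic from $px$ to $pz$, and whose second component is that of the geodesic from $x$ to $z$. Its length is bounded, since the pairs $(x,z)$ form a precompact set modulo the group.
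\end{proof}

\subsection*{Jenkins--Strebel differentials}
We use the solution of the classical modulus problem, \cite[\S21]{Str}.

\begin{thm}[Jenkins, Strebel]\label{strebel}
Let $B$ be a multicurve with weights $u_\gamma>0$. There is an integrable holomorphic quadratic differential $q$ on $X_\tau\setminus P$ whose closed trajectories fill the sphere, up to a null set, by cylinders $A_\gamma$ in the classes $\gamma\in B$, some of which may be empty. A non-empty $A_\gamma$ has circumference $\sqrt{u_\gamma}$, and every loop in the class $\gamma$ has $|q|^{1/2}$-length at least $\sqrt{u_\gamma}$.
\end{thm}

By the length--area inequality, any annulus $A$ in the class $\gamma$ has $|q|$-area at least $u_\gamma\Mod A$. Applying this to the collars, we get
\begin{equation}\label{eq:strebel}
\|q\|=\sum_{\gamma\in B}u_\gamma\Mod A_\gamma=\sum_{\gamma\in B}u_\gamma m_\tau(\gamma)+O(1),\qquad
\Mod A_\gamma=m_\tau(\gamma)+O(1),
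\end{equation}
with errors bounded in terms of the weights.

\medskip
\paragraph*{\bf Idea of the proof of the Main Theorem.}
The errors in Lemma~\ref{surgery} are summable along an orbit if the moduli grow at least linearly. For a block of spectral radius one, this does not follow from Lemma~\ref{linear}, since the error term there is as large as the growth we want. We use instead a weighted sum of moduli which is exactly monotone along the orbit. If its increments become small, the Jenkins--Strebel differentials have limits on the pieces which are compatible with pullback. Their poles then force $f$ to be a homeomorphism, or a $(2,2,2,2)$-map for which the block does not pinch. This produces one linearly pinching curve. Applying the result to return maps shows that all curves of $\Gamma$ pinch linearly.

\section{Proof of the Main Theorem}

Say that $\gamma$ \emph{pinches linearly} if $\liminf m_n(\gamma)/n>0$. By (A2), and since $d(\tau_n,\tau_{n+1})\le d(\tau_0,\tau_1)$, neither this property nor $\Gamma$ changes when we change $\tau$ or replace $f$ by an iterate. By Theorem~\ref{pilgrim} and Lemmas~\ref{linear} and \ref{forget}, the sequence $\Pi(\tau_n)\in\cT_\Gamma$ is thick, and
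\begin{equation}\label{eq:rec}
m_{n+1}=Mm_n+O(1)\quad\text{on }\Gamma.
\end{equation}

\subsection*{Linear pinching}

\begin{prop}\label{core}
If $\Gamma\ne\emptyset$, then some periodic curve of $\Gamma$ pinches linearly.
\end{prop}

Until the end of the proof of this proposition, \emph{assume that no periodic curve pinches linearly}. Pass to an iterate for which the matrix of every block has positive entries. There are blocks of spectral radius at least one; let $B$ be any of them. Its spectral radius equals one, as otherwise its moduli would grow exponentially by Lemma~\ref{linear}(a). Choose a row vector $u>0$ with $uM_B=u$. Let $q_n$ be the differential of Theorem~\ref{strebel} on $X_n=X_{\tau_n}$, and put $\Phi_n=\|q_n\|$.

Call a component $\alpha$ of $f^{-N}(B)$ \emph{good} if it is isotopic to a curve of $B$. Let $g_n:X_{n+N}\to X_n$ represent $f^N$. Define a conformal metric $\rho$ on $X_{n+N}$ as follows. On the preimage of a cylinder of $q_n$ with core $\alpha$, put $\rho=c_\alpha|g_n^*q_n|^{1/2}$, where
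\[
c_\alpha=\frac{\sqrt{u_\gamma/u_\delta}}{\deg(f^N|\alpha)}\quad\text{if $\alpha$ lies over $\delta$ and is isotopic to $\gamma\in B$},
\]
and $c_\alpha=0$ if $\alpha$ is not good. Since $uM_B^N=u$, we have $\int\rho^2=\Phi_n$. The closed trajectories of a good cylinder in the class $\gamma$ have $\rho$-length $\sqrt{u_\gamma}$, and their $|q_{n+N}|^{1/2}$-length is at least as large. Integrating across the cylinders gives $\int\rho\,|q_{n+N}|^{1/2}\ge\int\rho^2$. Therefore
\begin{equation}\label{eq:defect}
\int\bigl(|q_{n+N}|^{1/2}-\rho\bigr)^2\le\Phi_{n+N}-\Phi_n.
\end{equation}

In particular, $\Phi_n$ is non-decreasing. Suppose that $\liminf_n(\Phi_{n+N}-\Phi_n)>0$ for some $N$. Then $\Phi_n\ge cn$ for large $n$. As $M_B$ is positive, \eqref{eq:strebel} and \eqref{eq:rec} show that the curves of $B$ pinch linearly, contrary to our assumption. So there is a sequence of times $n\to\infty$ along which
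\begin{equation}\label{eq:stall}
\Phi_{n+N}-\Phi_n\to0\quad\text{for every }N.
\end{equation}
No arrow enters $B$ from a curve $\delta\in\Gamma\setminus B$. Indeed, \eqref{eq:strebel} and \eqref{eq:rec} would then give $\Phi_{n+1}-\Phi_n\ge c\,m_n(\delta)-C\to\infty$. It follows that
\begin{equation}\label{eq:unfed}
\text{every component of $f^{-N}(\Gamma)$ isotopic to a curve of $B$ is good.}
\end{equation}

For a piece $S$ of $\Gamma$, a \emph{$B$-node} of $\hat S$ is a node which comes from a curve of $B$. Let $r_S$ be the number of $B$-nodes. If $W$ is a component of $f^{-N}(S)$, collapse its complementary disks to get a sphere $\hat W$ and a branched covering $\hat W\to\hat S$. Call a point of $\hat W$ \emph{occupied} if it is a point of $P$ or comes from a disk which meets $P$.

\begin{lem}\label{tight}
For each piece $S$ with $r_S>0$ there is a set $Z_S$ of marked points of $\hat S$, containing no $B$-node, such that $|Z_S|\ge4-2r_S$ and the following holds. If $N\ge1$ and $W$ is a component of $f^{-N}(S)$ with a good boundary curve, then
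\begin{itemize}
\item[(i)] every boundary curve of $W$ which lies over $B$ is good;
\item[(ii)] every non-critical preimage in $\hat W$ of a point of $Z_S$ is occupied.
\end{itemize}
\end{lem}
\begin{proof}
We work along the sequence \eqref{eq:stall} and pass to subsequences freely. Identify $X_n$ with $Y=\hat\CC$ by sending three points of $P_S$ to $0,1,\infty$. Since $\Pi_S(\tau_n)$ is thick, we may assume that the points of $P_S$ converge to distinct limits. These form a set $E$, which we identify with the marked set of $\hat S$. The coordinates $\xi_{S,\gamma}$ converge as well. By Lemma~\ref{thin}, the marked points in each complementary disk of $S$ converge to the corresponding node.

We first find a limit of $q_n$. Fix a small $\epsilon>0$. For $\gamma\in B$ on $\partial S$, take the annulus $\{|w_\gamma|/r<|\xi_{S,\gamma}|<\epsilon\}$. By Lemma~\ref{thin}, it lies in the collar of $\gamma$ and has modulus at least $m_n(\gamma)-C\log(1/\epsilon)$. For every other $\gamma\in B$, take the whole collar. This collar shrinks to a node of $Y$, since it lies beyond the collar of a boundary curve of $S$. The chosen annuli are disjoint. By \eqref{eq:strebel}, their complement has $|q_n|$-area at most $C\log(1/\epsilon)$.

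Thus we may assume that $q_n\to q_S$ locally uniformly on $Y\setminus E$. The limit has area at most $C\log(1/\epsilon)$ outside the $\epsilon$-neighborhoods of the $B$-nodes. So it has at most double poles at the $B$-nodes, and at most simple poles at the other points of $E$. It is not zero, since a loop around the $B$-node of $\gamma$ has length at least $\sqrt{u_\gamma}$. Let $Z_S$ be the set of its poles other than $B$-nodes. The divisor of $q_S$ has degree $-4$, so $|Z_S|\ge4-2r_S$.

Now fix $N$ and $W$. Remove small round disks about the points of $E$ from $Y$. Over what remains, the component of the preimage under $g_n$ which corresponds to $W$ is a covering of bounded degree. Its boundary circles are labelled by the points of $\hat W$ over the marked points of $\hat S$. There are finitely many such labelled coverings. So we may assume that they are all restrictions of one rational map $\hat g:Y'\to Y$, branched only over $E$. We obtain conformal embeddings $\iota_n$ into $X_{n+N}$ with $g_n\circ\iota_n=\hat g$. They are defined on any given compact subset of $Y'\setminus\hat g^{-1}(E)$ once $n$ is large.

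By \eqref{eq:defect}, the differentials $\iota_n^*q_{n+N}$ have locally bounded area. We may assume that they converge locally uniformly to a holomorphic differential $q'$. Let $\alpha$ be a boundary curve of $W$ over $\delta\in B$. By \eqref{eq:strebel} and Lemma~\ref{thin}(b), the cylinder of $q_n$ in the class $\delta$ contains $\{|w_\delta|/r<|\xi_{S,\delta}|<r\}$ for a fixed $r$. Hence \eqref{eq:defect} and \eqref{eq:stall} give
\[
|q'|=c_\alpha^2\,|\hat g^*q_S|
\]
on a punctured neighborhood of the point of $Y'$ labelled by $\alpha$. Take $\alpha$ good. The meromorphic function $q'/\hat g^*q_S$ then has constant non-zero modulus on an open set, so it is a non-zero constant. Therefore $c_\alpha>0$ for every boundary curve $\alpha$ of $W$ over $B$. This proves (i).

Let $y\in Y'$ be a non-critical preimage of a point of $Z_S$. Then $q'$ has a simple pole at $y$. Evaluate $q'$ on the tangent vector of a small circle $\beta$ about $y$. The resulting function on $\beta$ has winding number $2-1=1$. If $y$ were not occupied, $\iota_n(\beta)$ would bound a disk in which $q_{n+N}$ has no poles. By the argument principle, the winding number for $\iota_n^*q_{n+N}$ would be at least $2$. This contradicts uniform convergence on $\beta$, and proves (ii).
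\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Call $\gamma\in\Gamma$ a \emph{Levy curve} if, for some $j\ge1$, it is isotopic to a component of $f^{-j}(\gamma)$ which is mapped with degree one.

\smallskip
\emph{Case 1: there is a Levy curve $\gamma$.} Its block $B$ has spectral radius at least one, so the discussion above applies to it. The matrix $M_B^j$ is positive, has spectral radius one, and has a diagonal entry at least one. Hence $B=\{\gamma\}$. It follows that $f^{-1}(\gamma)$ has exactly one good component $\alpha$, and that $\alpha$ has degree one. By \eqref{eq:unfed}, no other component of $f^{-1}(\Gamma)$ is isotopic to $\gamma$.

Let $S_\pm$ be the two pieces adjacent to $\gamma$. Their perforations $S'_\pm$ lie on the two sides of $\alpha$, and are mapped onto $S_+$ and $S_-$ in some order. By Lemma~\ref{tight}(i), $\alpha$ is their only boundary curve over $\gamma$, so they are mapped homeomorphically. Counting boundary curves shows that $S'_\pm$ have no inessential ones. The induced homeomorphisms permute the nodes of $\hat S_+\sqcup\hat S_-$, so all boundary curves of $S_\pm$ are Levy curves.

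Since the sphere is connected, these conclusions spread to all curves of $\Gamma$ and all pieces. Every boundary curve of a perforation $S'$ then has a perforation on each side, so the closures of the $S'$ cover the sphere. They are mapped homeomorphically onto distinct pieces, because every piece is periodic. Thus $\deg f=1$, a contradiction.

\smallskip
\emph{Case 2: there is no Levy curve.} Fix a block $B$ of spectral radius one, and a piece $U$ of the multicurve $\Gamma\setminus B$ which contains a curve of $B$. We build a perforation $U'$ of $U$ from three kinds of sets:
\begin{itemize}
\item the perforations $S'$ of the pieces $S\subset U$ of $\Gamma$;
\item the components of $f^{-1}(\Gamma)$ isotopic to curves of $B$ in $U$, all of which are good by \eqref{eq:unfed};
\item the components of $f^{-1}(S^2\setminus\Gamma)$ which join two consecutive parallel curves of the second kind.
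\end{itemize}
Every subsurface in this list has a good boundary curve. By Lemma~\ref{tight}(i), all its boundary curves over $B$ are good, and so appear in the list. Hence the boundary of the union $U'$ lies over $\Gamma\setminus B$, and $U'$ is a component of the preimage of a piece of $\Gamma\setminus B$. As $M_B$ is positive, this piece contains all of $B$. So it is $U$, and $f$ induces a branched covering $F:\hat U\to\hat U$. The same construction for $f^N$ gives $F^N$.

All curves of $f^{-1}(B)$ in $U'$ are good. If $\deg F=1$, every curve of $B$ would thus have a preimage of degree one in $B$, which would give a Levy curve. So $F$ is a Thurston map. Let $Z$ be the union of the sets $Z_S$ over the pieces $S\subset U$. If there are $j$ such pieces, they are joined by $j-1$ curves, so
\[
|Z|\ge\sum_{S\subset U}(4-2r_S)=4j-4(j-1)=4.
\]
By Lemma~\ref{tight}(ii), the points of $Z$ are stable for $F$. By Lemma~\ref{stable}, $F$ is a $(2,2,2,2)$-map and $|Z|=4$. In particular, $F$ has no periodic critical points. If $\hat U$ had a node, it would have a periodic one, and this node would come from a Levy curve. Therefore $U=S^2$, $\Gamma=B$ and $F=f$, and every component of $f^{-1}(B)$ is good.

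The same count, applied to the pieces on one side of a curve of $B$, gives at least two points of $Z$ on that side. So all curves of $B$, and all their preimages, are isotopic in $S^2\setminus Z$ to a single essential curve $\gamma_0$. Let $\mu_n$ be the maximal modulus of $\gamma_0$ in $X_n\setminus Z$. It is realized by the single cylinder of a differential with four simple poles at $Z$. This differential pulls back to the corresponding one on $X_{n+1}$, so the preimages of its cylinder stack up to form the new cylinder. Hence $\mu_{n+1}=\kappa\mu_n$, where $\kappa$ is the sum of $1/\deg(f|\alpha)$ over all components $\alpha$ of $f^{-1}(\delta)$, for any $\delta\in B$. Every column of $M_B$ has sum $\kappa$, so $\kappa=1$. Thus $m_n(\gamma)\le\mu_n=\mu_0$ for $\gamma\in B$, which contradicts $B\subset\Gamma$.
\end{proof}

\begin{prop}\label{all}
Every curve of $\Gamma$ pinches linearly. Moreover, the projections $y_n=\Pi(\tau_n)\in\cT_\Gamma$ satisfy
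\begin{equation}\label{eq:shadow}
d\bigl(y_n,\sigma_\Gamma^{n-j}(y_j)\bigr)\le C\theta^j\quad\text{for all }n\ge j\ge0.
\end{equation}
\end{prop}
\begin{proof}
Let $\Delta\subset\Gamma$ consist of the curves which can be reached along arrows from a periodic, linearly pinching curve. This multicurve is completely invariant, and by \eqref{eq:rec} all its curves pinch linearly. So the error in Lemma~\ref{surgery} at time $n$ is at most $C\theta^n$. Since $\sigma_\Delta$ is $1$-Lipschitz, summing the errors gives \eqref{eq:shadow} with $\Delta$ in place of $\Gamma$. It remains to show that $\Delta=\Gamma$.

Suppose not. Following arrows backwards from a curve of $\Gamma\setminus\Delta$, we find a periodic curve $\gamma_0\in\Gamma\setminus\Delta$. The piece $S$ of $\Delta$ which contains it is periodic, because $\gamma_0$ is isotopic to one of its own iterated preimages. Let $F$ be the return map of $S$, and $N$ its period. By the estimate just proved, $\Pi_S(\tau_{nN})$ stays within a bounded distance of an orbit of $\sigma_F$. By (A2) and Lemma~\ref{forget}, for each essential curve of $\hat S$, the quantity $1+m$ along this orbit is comparable to $1+m_{nN}$.

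In particular, the modulus of $\gamma_0$ tends to infinity under $\sigma_F$. So $F$ is not a homeomorphism, since a homeomorphism only permutes the moduli of curves. Thus $F$ is a Thurston map with a non-empty canonical obstruction. By Proposition~\ref{core}, some $F$-periodic essential curve of $\hat S$ pinches linearly under $\sigma_F$. This curve is $f$-periodic and pinches linearly under $\sigma_f$. Hence it belongs to $\Delta$, which is impossible for an essential curve of $\hat S$.
\end{proof}

\subsection*{Proof of (I)}
Let $S$ be a periodic piece with return map $F$ and period $N$, and put $x_n=\Pi_S(\tau_{nN})$. This sequence is thick. By \eqref{eq:shadow} it stays a bounded distance from an orbit of $\sigma_F$, so Lemma~\ref{contract} applies. Also by \eqref{eq:shadow}, the points $\bar\sigma^{-n}(px_n)$ converge geometrically fast. Choose $s_S\in\cT(\hat S)$ whose image under $p$ is their limit, and put $z_n=\sigma_F^n(s_S)$. Then $d(x_j,z_j)\le C$ and $d(px_j,pz_j)\le C\theta^j$. By \eqref{eq:shadow} and \eqref{eq:contract},
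\[
d(x_n,z_n)\le d(x_n,\sigma_F^{n-j}x_j)+d(\sigma_F^{n-j}x_j,\sigma_F^{n-j}z_j)\le C\theta^j+C\theta^{n-j}.
\]
Taking $j=\lfloor n/2\rfloor$ gives a geometric bound.

Do this for every periodic piece, and choose the other coordinates of $s$ arbitrarily. For large $n$, each coordinate of $\sigma_\Gamma^n(s)$ is obtained by boundedly many pullbacks from one of the points $z_{n'}$ of some periodic piece. Together with \eqref{eq:shadow}, this proves the first estimate in (I).

Suppose that $F$ is neither a homeomorphism nor a $(2,2,2,2)$-map. Then $p$ is constant. By \eqref{eq:contract}, every orbit of $\sigma_F$ converges geometrically fast to one and the same fixed point $x_S$. This gives the second estimate. Finally, suppose that $F$ has a Thurston obstruction, and let $v\ge0$ be a leading eigenvector of its matrix. For every $t>0$, some sphere contains disjoint annuli with vector of moduli $tv$. By Lemma~\ref{linear}(a), so do all its pullbacks. Hence $m_{x_S}\ge tv$ for all $t$, which is absurd. \qed

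\subsection*{Proof of (II)}
Write $\lambda=\lambda(\gamma)$ and $k=k(\gamma)$, and let $\one$ be the vector of ones. We have
\begin{equation}\label{eq:paths}
(M^j\one)_\gamma\asymp j^{k-1}\lambda^j\quad\text{for }j\ge1.
\end{equation}
Indeed, the left side is the total weight of the paths of length $j$ ending at $\gamma$. By the Perron--Frobenius theorem, a stay of length $i$ in a block of spectral radius $\lambda'$ contributes $O(\lambda'^{\,i})$. This gives the upper bound. For the lower bound, fix a route through $k$ blocks of spectral radius $\lambda$ which starts in the first of them. The stays in the last $k-1$ blocks can be chosen freely in arithmetic progressions. The first stay can have any length, because the starting vertex is free.

By \eqref{eq:rec}, $m_n\le C\sum_{j\le n}M^j\one$. By Proposition~\ref{all}, the collars in $X_{\tau_j}$ have moduli at least $c(j+1)$. Lemma~\ref{linear}(a) then gives
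\[
m_n\ge c(j+1)M^{n-j}\one\quad\text{for }0\le j\le n.
\]
Take $j=0$ if $\lambda>1$, and $j=\lfloor n/2\rfloor$ if $\lambda=1$. By \eqref{eq:paths}, the upper and lower bounds have the order stated in (II). Finally, $1/\ell_{\tau_n}(\gamma)\asymp m_n(\gamma)$ by (A1). \qed

\subsection*{Proof of (III)}
For a $1$-Lipschitz map $\sigma$, the \emph{escape rate} $\lim d(x,\sigma^nx)/n$ exists and does not depend on $x$. It is at most the \emph{translation length} $\inf_xd(x,\sigma x)$.

Let $F$ be the return map of a periodic piece $S$. For the isometry $\bar\sigma$, both numbers equal $\frac12\log K_S$. This is the theorem of Bers \cite{Bers} if $F$ is a homeomorphism. If $F$ is a $(2,2,2,2)$-map, it is the usual formula for the action of a $2\times2$ matrix on the hyperbolic plane. Both numbers have the same value for $\sigma_F$. Indeed, its escape rate is at least that of $\bar\sigma$, because $p$ is $1$-Lipschitz. Its translation length is at most that of $\bar\sigma$, by \eqref{eq:contract} with $z=\sigma_Fx$.

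Let $K_0$ be the maximum in (III). By (I), the escape rate of $\sigma_f$ is at least $\frac12\log K_S^{1/N_S}$ for each periodic piece. By (II) and (A2), it is at least $\frac12\log\lambda(\Gamma)$. It remains to show, for a given $K>K_0$, that the translation length of $\sigma_f$ is at most $\frac12\log K$. We may assume $\Gamma\neq\emptyset$, since otherwise $f$ is its own return map.

\smallskip
\emph{Choice of the pieces.} We find $s\in\cT_\Gamma$ with $d(s,\sigma_\Gamma s)<\frac12\log K$. Consider a cycle of $N$ pieces, and write the pullback map of its return map as $\sigma_F=\phi_{N-1}\circ\dots\circ\phi_0$, where the $\phi_j$ are coordinates of $\sigma_\Gamma$. Choose a geodesic $x(t)$, $0\le t\le1$, of length less than $\frac N2\log K$, with $x(1)=\sigma_Fx(0)$. Put
\[
s_j=\phi_{j-1}\circ\dots\circ\phi_0\bigl(x(1-j/N)\bigr),\qquad0\le j<N.
\]
Then $d(\phi_js_j,s_{j+1})<\frac12\log K$ for all $j$ modulo $N$. On the non-periodic pieces, define $s$ inductively by pullback.

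\smallskip
\emph{Choice of the necks.} Take $v_0>0$ with $Mv_0\ge v_0$, and put $v=\sum_{j\ge0}K^{-j}M^jv_0$. The series converges since $K>\lambda(\Gamma)$, and
\[
v\le Mv\le Kv.
\]
Let $Y_S$ be the marked spheres given by $s$. For $\zeta\in\CC$ with $\Im\zeta$ large, identify them with one another by the M\"obius maps
\[
\xi_{S,\gamma}\,\xi_{\bar S,\gamma}=e^{2\pi iv_\gamma\zeta},\qquad\gamma\in\Gamma.
\]
Points with the same label in $P$ are identified. For a fixed small $r$, the resulting sphere is the union of the spheres $Y_S$, with the disks $|\xi_{S,\gamma}|<r$ removed, and of the \emph{necks} $|e^{2\pi iv_\gamma\zeta}|/r\le|\xi_{S,\gamma}|\le r$. This defines a holomorphic map from a half-plane to moduli space. Lift it to a map $\zeta\mapsto\tau(\zeta)\in\cT(P)$ for which the necks represent $\Gamma$ and $\Pi(\tau(\zeta))=s$. It is enough to arrange this at one value of $\zeta$.

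Put $\tau'(\zeta)=\sigma_f\tau(\zeta)$. By Lemmas~\ref{thin} and \ref{linear}(b), we have $m_{\tau'(\zeta)}=(\Im\zeta)Mv+O(1)$ on $\Gamma$. By Lemma~\ref{surgery}, $\Pi(\tau'(\zeta))\to\sigma_\Gamma s$ uniformly as $\Im\zeta\to\infty$. By Lemma~\ref{thin}(a), the holomorphic function
\[
\log w_\gamma(\tau'(\zeta))-2\pi i(Mv)_\gamma\zeta
\]
has bounded real part on a half-plane. Its derivative at $\zeta=it$ is therefore $O(1/t)$, and so
\begin{equation}\label{eq:twist}
\log w_\gamma(\tau'(it))=-2\pi(Mv)_\gamma t+O(\log t)\quad\text{as }t\to+\infty.
\end{equation}
This estimate controls the twist as well as the modulus.

\smallskip
\emph{Construction of the map.} Let $Y'_S$ be the spheres given by $\sigma_\Gamma s$. There are maps $Y_S\to Y'_S$ of dilatation less than $K$, compatible with the markings, which are complex linear in the coordinates $\xi_{S,\gamma}$ near the nodes. To get one, start with the extremal map and replace its Beltrami coefficient by zero on small disks about the nodes. This changes the target only slightly. Correct the target by a nearly conformal map which is conformal near the marked points. Then make the result linear near the nodes by the interpolation used in Lemma~\ref{surgery}.

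Decrease $r$ so that these maps are linear on the disks $|\xi_{S,\gamma}|\le r$. Compose them with maps $Y'_S\to\Pi_S(\tau'(it))$ which preserve the coordinates on the image disks, depend continuously on $t$, and have dilatation tending to one. This defines a map $h_t:X_{\tau(it)}\to X_{\tau'(it)}$ outside the necks.

In the coordinate $\log\xi_{S,\gamma}$, the neck of $\gamma$ is a cylinder of length $2\pi v_\gamma t+O(1)$, and $h_t$ is a translation on each of its boundary circles. By \eqref{eq:twist}, with continuous branches of the logarithms, the translation on the inner circle minus the one on the outer circle equals
\[
\log w_\gamma(\tau'(it))-\log w_\gamma(\tau(it))+O(1)=-2\pi\bigl((Mv)_\gamma-v_\gamma\bigr)t+O(\log t).
\]
Extend $h_t$ to the neck by the real affine map with these boundary values. Its dilatation tends to $(Mv)_\gamma/v_\gamma\le K$.

The homeomorphisms $h_t$ depend continuously on $t$. So they differ from the change of markings by a mapping class which does not depend on $t$. This class fixes the marked points and the curves of $\Gamma$, and is trivial on each $\hat S$. It is therefore a product of Dehn twists about $\Gamma$; see \cite[\S3.6]{FM}. We remove these twists by changing the branches of the logarithms, which does not affect the limits of the dilatations. Thus
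\[
\limsup_{t\to+\infty}d\bigl(\tau(it),\sigma_f\tau(it)\bigr)\le\tfrac12\log K.
\]
Letting $K$ decrease to $K_0$ proves (III), and with it the Main Theorem. \qed

\end{document}
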